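\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\ep}{\varepsilon}
\newcommand{\OO}{\mathcal O}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{On quasimodes and eigenvalues of the Bloch-Torrey operator in two
dimensions: the Gevrey threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $-h^2\Delta+iV(x)$ in a bounded or exterior planar domain, with
Dirichlet, Neumann, Robin or transmission conditions. Grebenkov and Helffer
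constructed quasimodes of this operator, indexed by an Airy level and an
oscillator level, and left open whether eigenvalues lie nearby. We show that the
answer changes at the Gevrey class of order $2$. If the data are more regular
than that, for instance analytic, every approximate eigenvalue is within
$\OO(h^\infty)$ of an eigenvalue, and we determine the whole spectrum in windows
of size $h^{2/3}$. For smooth data we prove the same expansions for the lowest
Airy level and, under a sign condition, for the higher ones. Finally, we construct
a potential of Gevrey class $2$ for which, along a sequence $h\to0$, the spectrum
stays at distance $ch^{2/3}$ from the approximate eigenvalues of the second Airy
level.
\end{abstract}

{\bf Keywords}: Bloch-Torrey operator, quasimodes, semi-classical analysis,
Gevrey classes, spectral instability

{\bf AMS}: 35P20, 47A10, 81Q12

\section{Introduction}

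In \cite{GH}, D.~S.~Grebenkov and B.~Helffer constructed approximate
eigenvalues, to all orders as $h\to0$, of the operator
\[
\A_h=-h^2\Delta+iV(x)
\]
in a planar domain. The case $V(x)=x_1$ is the Bloch-Torrey operator. Since
$\A_h$ is not normal, a quasimode does not force the presence of spectrum, and
they left open whether true eigenvalues lie near the approximate ones. This
question is the subject of the present article.

Let $\Omega\subset\R^2$ be open with compact smooth boundary. Let $\Gamma$ be a
finite union of disjoint smooth closed curves, made of $\partial\Omega$ and
possibly of interfaces inside $\Omega$. With $\kappa\ge0$, we impose
\begin{itemize}
\item on each component of $\partial\Omega$, either $u=0$ or
$h^2\partial_\nu u=-\kappa h^{4/3}u$;
\item on each interface,
$h^2\partial_\nu u_+=h^2\partial_\nu u_-=\kappa h^{4/3}(u_+-u_-)$.
\end{itemize}
The normal $\nu$ points outwards, respectively towards the side $+$. The
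potential is in $C^\infty(\overline\Omega;\R)$. If $\Omega$ is unbounded, we
assume that $\nabla^2V$ is bounded and $\liminf_{x\to\infty}|\nabla V|>0$. We fix
$E\in\R$ and work under the following condition.

\begin{assumption}\label{ass}
$\nabla V\neq0$ on $V^{-1}(E)$, and the critical points $x^1,\dots,x^J$ of
$V|_\Gamma$ which lie in $V^{-1}(E)$ are non-degenerate.
\end{assumption}

Near $x^j$ we use the arc length $s$ and the signed distance $\rho$ to $\Gamma$,
positive in $\Omega$ when $x^j\in\partial\Omega$. The Taylor coefficients $v_{kl}$ of
$s^k\rho^l$ in $V$ depend on $j$ and satisfy $v_{10}=0$, $v_{01}v_{20}\neq0$. Let
$\mu_{j,n}$, $n\ge1$, be the eigenvalues, ordered by real part, of
\[
L_j=-\partial_\tau^2+iv_{01}\tau ,
\]
realized on $\R^\#=\R_+$ with $u(0)=0$ or $u'(0)=\kappa u(0)$, or on $\R^\#=\R$
with $u'_\pm(0)=\kappa(u_+(0)-u_-(0))$, according to the condition at $x^j$. For
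$k\geq1$ we put
\[
\Lambda_{j,n,k}=iE+h^{\frac23}\mu_{j,n}+h(2k-1)\omega_j ,\qquad
\omega_j=|v_{20}|^{\frac12}e^{\frac{i\pi}4\sign v_{20}} .
\]
Theorem 1.1 of \cite{GH} gives, for each $(j,n,k)$, a number
$\lambda^{app}_{j,n,k}=\Lambda_{j,n,k}+\OO(h^{4/3})$, with a complete expansion
in powers of $h^{1/3}$, and a normalized $u^{app}_{j,n,k}$ such that
$(\A_h-\lambda^{app}_{j,n,k})u^{app}_{j,n,k}=\OO(h^\infty)$.

A function is in the Gevrey class $G^a$ if locally
$|\partial^\alpha f|\le CM^{|\alpha|}\alpha!^a$ for some $C,M$. It is in the
Beurling class $G^{(2)}$ if this holds with $a=2$ for \emph{every} $M>0$ and some
$C=C_M$. Thus $G^a\subset G^{(2)}\subset G^2$ for $1\le a<2$, and $G^1$ is the
analytic class. Our main result is

\begin{theorem}\label{th:main}
Suppose that $V$ and $\Gamma$ are of class $G^{(2)}$ near $x^1,\dots,x^J$.
\begin{enumerate}
\item[(i)] For every $(j,n,k)$ and small $h$, $\A_h$ has an eigenvalue
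$\lambda^{app}_{j,n,k}+\OO(h^\infty)$.
\item[(ii)] If $\Lambda_{j,n,k}$ is at distance at least $ch$ from all the other
$\Lambda_{j',n',k'}$, for some $c>0$, this eigenvalue is algebraically simple and
has an eigenfunction equal to $u^{app}_{j,n,k}+\OO(h^\infty)$ in $L^2$.
\item[(iii)] Let $R,\eta>0$, let $\mathcal W_h=\{|\lambda-iE|<Rh^{2/3}\}$, and let
$\mathcal D_h$ be the union of the closed disks of radius $\eta h$ centered at
all the $\Lambda_{j,n,k}$. For small $h$, the spectrum of $\A_h$ in $\mathcal W_h$
is discrete and lies in $\mathcal D_h$. In each component of $\mathcal D_h$
contained in $\mathcal W_h$, the number of eigenvalues, with algebraic
multiplicity, is the number of triples $(j,n,k)$ with $\Lambda_{j,n,k}$ in it.
\end{enumerate}
\end{theorem}

In (iii), $k$ may be of order $h^{-1/3}$. To treat smooth data, put
\[
d_j(\zeta)=\min\bigl(\Re\zeta,\ \sign(\Im\omega_j)\Im\zeta\bigr),
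\]
and call $\mu_{j,n}$ \emph{exposed} if $d_{j'}(\mu_{j,n}-\mu_{j',n'})\le0$ for
all $j',n'$. A level of minimal real part is exposed. If $J=1$ and
$v_{01}v_{20}<0$, all Dirichlet and Neumann levels are exposed.

\begin{theorem}\label{th:smooth}
Suppose only that $V$ and $\Gamma$ are $C^\infty$. Then (i) and (ii) hold
whenever $\mu_{j,n}$ is exposed, and (iii) holds with $\mathcal W_h$ replaced by
\[
\{\lambda\in\mathcal W_h:\ d_j(\lambda-iE-h^{\frac23}\mu_{j,n})<Rh
\text{ for all }j,n\}.
\]
\end{theorem}

One can neither replace $G^{(2)}$ by $G^2$ in the first theorem, nor drop the word
``exposed'' in the second. Even the term $h^{2/3}\mu_{j,n}$ may then fail to
describe any eigenvalue.

\begin{theorem}\label{th:counter}
Let $\Omega\subset\{x_2>0\}$ be bounded, smooth, and equal to the half-plane near
$0$, with the Dirichlet or the Neumann condition. There is a real $V\in G^2$,
with the same Taylor series at $0$ as $x_2+x_1^2$, which satisfies
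Assumption~\ref{ass} with $E=0$, $J=1$, $x^1=0$, and such that
\[
\dist\bigl(h_l^{2/3}\mu_{1,2},\,\sigma(\A_{h_l})\bigr)\ge c\,h_l^{2/3}
\]
for some $c>0$ and some sequence $h_l\to0$.
\end{theorem}

Unlike the construction of \cite{GH}, which is purely local, our results use a
hypothesis on the whole level set $V^{-1}(E)$ and the compactness of $\Gamma$. We
do not study the spectrum outside $\mathcal W_h$, and we do not know whether a
counterexample exists with $V=x_1$ and a boundary of class $G^2$.

Sec.~\ref{s:def} fixes the realizations and Sec.~\ref{s:former} reviews earlier
work. Sec.~\ref{s:prelim} reduces the problem to local models, whose analysis in
Sec.~\ref{s:proof} gives Theorems~\ref{th:main} and~\ref{th:smooth}.
Theorem~\ref{th:counter} is proved in Sec.~\ref{s:counter}, using a lemma
postponed to the Appendix. Examples are given in Sec.~\ref{s:ex}.

\section{The realizations and the one-dimensional operators}\label{s:def}

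We put $\ep=h^{1/3}$ and $P=\ep^{-2}(\A_h-iE)$. In the variable $X=x/\ep^2$,
\[
P=-\Delta_X+iq,\qquad q=\ep^{-2}(V-E),
\]
and the Robin or transmission parameter is $\kappa$. The spectral parameter $z$
of $P$ satisfies $|z|\le R$ throughout, and $\ep$ is small.

Let $H^1$ be the form domain of this realization of $-\Delta_X$, with
$\|u\|_1^2=\|u\|^2+\|\nabla_Xu\|^2$. Let $H^{-1}$ be its antidual, and
$\|\cdot\|_*$ the norm of operators from $H^{-1}$ to $H^1$. We define $Pu$ by
testing the form against compactly supported elements of $H^1$, and take the
domain $\{u\in H^1:Pu\in L^2\}$. Testing against cutoffs of $u$ shows that $P$ is
accretive and that $P+1$ is injective on $H^1$. Truncating $q$ and taking a weak
limit shows that $P+1$ is onto. So $P$ is maximal accretive. It extends, hence
equals, the realization of \cite{GH}. The models below are defined in the same way.

If $M$ is maximal accretive and $\|u\|_1^2\le C\Re\langle(M+1)u,u\rangle$, then
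$\|(M+1)^{-1}\|_*\le C$. Using the resolvent identity twice, we get
\begin{equation}\label{upgrade}
\|(M-z)^{-1}\|_*\le C\bigl(1+\|(M-z)^{-1}\|\bigr).
\end{equation}

We recall some facts on $L=L_j$ from \cite{GHH} and \cite[Secs.~2--3]{AGH}. It
is maximal accretive with compact resolvent. Its eigenvalues $\mu_m$ are
algebraically simple. The eigenfunctions $\psi_m$ belong to the space
$\mathcal S^\#$ of Schwartz functions on each closed half-line of $\R^\#$, and
can be normalized so that the Riesz projectors are $\Pi_mf=\psi_m\int\psi_mf$.
For each $\beta$, the resolvent is bounded on $\{\Re\zeta\le\beta\}$ outside a
compact set (this is also the one-dimensional case of the proof of
Lemma~\ref{l:abs}). By the Gearhart-Pr\"uss theorem,
\begin{equation}\label{semigroup}
\|e^{-tL}(1-\Pi)\|\le Ce^{-\beta t},\qquad \Pi=\sum_{\Re\mu_m\le\beta}\Pi_m .
\end{equation}

The operator $\mathfrak h=-\partial_x^2+ix^2$ has simple eigenvalues
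$(2k-1)e^{i\pi/4}$, and its numerical range lies in the first quadrant. For
bounded $\Re w$ and $\Im w\to+\infty$, one has
$\|(\mathfrak h-w)^{-1}\|=\OO(|w|^{-1/3})$; see \cite{DSZ,PS} and
\cite[Sec.~3.3]{HS2}. By accretivity,
$\|(\mathfrak h-w)u\|\ge\|(\mathfrak h-i\Im w)u\|$ if $\Re w\le0$. The Fourier
transform takes $\mathfrak h$ to $i\mathfrak h^*$, which exchanges the two axes.
Hence
\begin{equation}\label{davies}
\|(\mathfrak h-w)^{-1}\|\le \frac{C}{(1+|w|)^{1/3}}\quad\text{if }
\min(\Re w,\Im w)\le R,\ \ \dist(w,\sigma(\mathfrak h))\ge\eta .
\end{equation}

\section{Former results}\label{s:former}

Lower bounds for $\inf\Re\sigma(\A_h)$ are due to Y.~Almog \cite{Alm} and
R.~Henry \cite{Hen}. For the Dirichlet problem with $v_{01}v_{20}>0$, Almog and
Henry \cite{AlHe} found one eigenvalue $\Lambda_{j,1,1}+o(h)$ at the left margin
of the spectrum. Almog, Grebenkov and Helffer then obtained the limit of
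$h^{-2/3}\inf\Re\sigma(\A_h)$ without the sign condition, for the four
realizations \cite{AGH} and in exterior domains \cite{AGHext}. These results hold
in any dimension.

The closest result to ours is due to F.~H\'erau, D.~Krej\v ci\v r\'ik and
N.~Raymond \cite{HKR}. For $V=x_1$ and the Dirichlet condition, at a unique
non-degenerate minimum of $x_1$ on a bounded domain, they show that the spectrum
within $\OO(h)$ of $\Lambda_{1,1,1}$ consists of simple eigenvalues
$\Lambda_{1,1,k}+o(h)$. Averseng, Frantz, H\'erau and Raymond \cite{AFHR} prove
a sharp localization of the eigenfunctions of a half-plane model, and record as
unknown whether the quasimodes of \cite{GH} are close to eigenfunctions. All
these works concern the lowest Airy level. Interior critical points of $V$ are
treated by Arnaiz, Bony and Michel \cite{ABM}.

As for methods, the partition of unity and the tensor products of semigroups in
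Sec.~\ref{s:prelim} follow \cite{Hen,AGH}. The weight of Sec.~\ref{s:proof} is an
explicit instance of the phase space weights of \cite{HS1,DSZ}; see \cite{Xio}
for such weights in Gevrey classes. That very small perturbations can move
eigenvalues inside the pseudospectrum is a familiar phenomenon \cite{Dav,Hag}.

\section{Reduction to local models -- Preliminaries}\label{s:prelim}

\subsection{The local models}

We work near $x^j$ and set
\[
s=\ep y,\quad \rho=\ep^2\tau,\quad p=-i\ep\partial_y,\quad
Y=\ep^{-\frac1{20}},\quad Z=\ep^{-\frac34}.
\]
We fix $\chi\in G^{41/40}$ with $0\le\chi\le1$, $\chi=1$ on $[-1,1]$ and
$\supp\chi\subset[-2,2]$. If $\mathfrak c$ is the curvature and
$a=1-\mathfrak c(s)\rho$, then
\[
P=-\partial_\tau^2+\ep^2\mathfrak c\,a^{-1}\partial_\tau+a^{-1}pa^{-1}p+iq .
\]
By Taylor's formula, $P$ coincides on $U_j=\{|y|<Y,\ |\tau|<Z\}$ with the operator
$P_j=P^0+B$ on $\R\times\R^\#$, where
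\begin{gather}
P^0=L+Q,\qquad Q=p^2+iv_{20}y^2,\qquad \chi_0=\chi(y/Y)\chi(\tau/Z),\notag\\
B=\chi_0\bigl(i\ep c_1y^3+i\ep c_2y\tau+i\ep^2c_3\tau^2+\ep^2c_4\partial_\tau
+\ep^2c_5p\bigr)+\ep^2p\,\chi_0c_6\tau\,p .\label{B}
\end{gather}
The $c_l$ are smooth functions of $(s,\rho)$, independent of $\ep$, with
$c_1(0)=v_{30}$ and $c_2(0)=v_{11}$. In the case of Theorem~\ref{th:main} they
belong to $G^{(2)}$, a class which is stable under products, reciprocals,
composition and inversion of maps \cite{RS}. The norm of $B:H^1\to H^{-1}$ is
$\OO(\ep YZ)=\OO(\ep^{1/5})$.

Take $\beta=R+1$ in \eqref{semigroup}, so that $\Pi=\sum_{m\le m_0}\Pi_m$. Then
\begin{equation}\label{R0}
(P^0-z)^{-1}=\sum_{m\le m_0}\Pi_m\otimes(Q+\mu_m-z)^{-1}
+\int_0^\infty e^{tz}e^{-tL}(1-\Pi)\otimes e^{-tQ}\,dt .
\end{equation}
The integral is holomorphic and, by \eqref{upgrade}, bounded for $\|\cdot\|_*$. So
the eigenvalues of $P^0$ in $|z|\le R$, with multiplicities, are the
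$z_{m,k}=\mu_m+\ep(2k-1)\omega_j$.

\subsection{An absorbing potential}

Let $\theta=\sqrt{R+1}\,\chi(y/Y_0)\chi(\tau/Y_0)$, where $Y_0$ is a large
constant. On $\Omega$, $\theta$ denotes the sum of these $J$ functions.

\begin{lemma}\label{l:abs}
Let $M=P$ or $M=P^0+tB$, $0\le t\le1$. If $Y_0$ is large enough, then
$M+\theta^2-z$ is invertible and $\|(M+\theta^2-z)^{-1}\|_*\le C$.
\end{lemma}

\begin{proof}
Since $B$ is small we may take $t=0$. The adjoint is then the complex conjugate,
so it suffices to prove
\begin{equation}\label{apriori}
\|u\|_1\le C\|(M+\theta^2-z)u\|_{-1}.
\end{equation}
In the variable $X$, take a partition $\sum\chi_i^2=1$ with bounded overlap and
$|\nabla\chi_i|\le C/\ell$, subordinate to disks of radius comparable to $\ell$
which are disjoint from $\Gamma$ or centered on it. The commutators contribute
$\OO(\ell^{-1})\|u\|_1$. It is therefore enough to prove \eqref{apriori} on each
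disk with $C$ independent of $\ell$, for $Y_0$ large and $\ep$ small depending on
$\ell$.

If $|q|\ge R+1$ on the disk, the imaginary and real parts of the form give
\eqref{apriori}. Otherwise $V=E+\OO(\ep^2)$ at some point of the disk, and
Assumption~\ref{ass} leaves three cases, with $c>0$ independent of $\ell$:
\begin{itemize}
\item the disk is disjoint from $\Gamma$, and $|\nabla_Xq|\ge c$ at its center;
\item it is centered on $\Gamma$, at a point where $|\partial_sV|\ge c$;
\item it lies in $\{|y|\le C\sqrt\ell,\ |\tau|\le C\ell\}$, near some $x^j$.
\end{itemize}
For $P^0$ only the first and the last are needed. In the last case
$\theta^2=R+1$ on the disk, and we take the real part of the form. In the other
two we flatten $\Gamma$, freeze $\theta$, and replace $q$ by its affine part. The
error from $H^1$ to $H^{-1}$ is $\OO(\ell/Y_0+\ep^2\ell^2)$. The semigroup of the
new operator is the tensor product of a contraction and of the semigroup of
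$-\partial^2+ic'X_1$ on $\R$, with $|c'|\ge c$, whose norm is
$e^{-c'^2t^3/12}$. Its resolvent is thus uniformly bounded, and \eqref{upgrade}
applies.
\end{proof}

Put $\mathcal R=(M+\theta^2-z)^{-1}$ and $T=\theta\mathcal R\theta$, which is
compact and holomorphic in $z$. By the Birman-Schwinger principle, $M-z$ is
Fredholm of index $0$, and the eigenvalues of $M$ are the characteristic values
of $1-T$, with the same multiplicities. Moreover
\begin{equation}\label{BS}
(1-T)^{-1}=1+\theta(M-z)^{-1}\theta,\qquad
(M-z)^{-1}=\mathcal R+\mathcal R\theta(1-T)^{-1}\theta\mathcal R .
\end{equation}

\subsection{Comparison with the local models}

The resolvents of the $P_j$ can be exponentially large in $1/\ep$, so the
comparison has to be more accurate than that. We call \emph{negligible} a
quantity which is $\OO(\exp(-c\ep^{-21/20}))$ for some $c>0$.

\begin{proposition}\label{p:comp}
Let $P'=\bigoplus_jP_j$. If $\|(P'-z)^{-1}\|\le e^{C/\ep}$, then $P-z$ is
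invertible and $\|(P-z)^{-1}\|\le e^{C'/\ep}$. If this holds on the boundary of a
finite union of disks in $\{|z|\le R\}$, then $P$ and $P'$ have the same number of
eigenvalues in it. The same is true after adding to $P$ and $P'$ potentials which
agree on the $U_j$ and are $o(1)$ in $L^\infty$.
\end{proposition}

\begin{proof}
Such potentials affect neither Lemma~\ref{l:abs} nor what follows. Let
$\mathcal R,T$ refer to $P$ and $\mathcal R',T'$ to $P'$. Let $\chi_U$ be the sum
of the functions $\chi(2y/Y)\chi(2\tau/Z)$. For $\|f\|=1$ and
$v=\mathcal R\theta f$, we have
\begin{equation}\label{glue}
\chi_Uv-\mathcal R'\theta f=\mathcal R'[P,\chi_U]v,\qquad
(1-\chi_U)v=-\mathcal R[P,\chi_U]v .
\end{equation}
We claim that $v$ is negligible in $H^1(\supp\nabla\chi_U)$.

Conjugation by $e^\Phi$, with $\Phi$ bounded and $\nabla_X\Phi$ small, changes $P$
by $\OO(\|\nabla_X\Phi\|_\infty)$ from $H^1$ to $H^{-1}$. By \eqref{apriori}, $v$
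decays exponentially with the $X$-distance to $\supp\theta$ (the Combes-Thomas
argument). Where $|y|\ge Y/2$, this distance is at least
$cY/\ep=c\ep^{-21/20}$.

Next, consider a disk of radius $Z/4$ in the variable $X$, centered at a point of
$U_j$ with $|\tau|\ge Z/2$. There $(P-z)v=0$, and $q=v_{01}\tau+\OO(Y^2)$ satisfies
$\pm q\ge cZ$. Agmon's estimate for $\Re\,(1\mp i)(P-z)$, with a weight of
gradient $c'\sqrt Z$, shows that $v$ is $\OO(e^{-c''Z^{3/2}})$ in $H^1$ on the
concentric disk of half the radius. Since $Z^{3/2}=\ep^{-9/8}$, the claim follows.

Both expressions in \eqref{glue} are thus negligible, and so is $T-T'$. By
\eqref{BS}, $\|(1-T')^{-1}(T-T')\|\le\frac12$. This gives the first assertion. The
second follows from the operator Rouch\'e theorem \cite{GS}: under this inequality
on the boundary, $1-T$ and $1-T'$ have equally many characteristic values inside.
\end{proof}

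\section{The spectrum of the models. Proof of the main theorem}\label{s:proof}

We drop $j$ and, by complex conjugation, assume $v_{20}=\gamma^2$ with $\gamma>0$.

\begin{proposition}\label{p:model}
In the case of either Theorem~\ref{th:main} or Theorem~\ref{th:smooth}, there is
a self-adjoint $S$ acting in $y$, with $1\le S\le e^{C/\ep}$, such that
\begin{equation}\label{modelbound}
\|S(P^0+tB-z)^{-1}S^{-1}\|_*\le C/\ep,\qquad 0\le t\le1,
\end{equation}
whenever $iE+\ep^2z$ is in the window of that theorem and
$|z-z_{m,k}|\ge\eta\ep$ for all $m,k$.
\end{proposition}

\subsection{The smooth case}

Here $S=1$. Let $\zeta=z-\mu_m$ and let $f(y)$ satisfy $\|f\|_{-1}=1$. We write
\[
(Q-\zeta)^{-1}f=g+(\zeta+1)u,\qquad g=(Q+1)^{-1}f,\quad u=(Q-\zeta)^{-1}g .
\]
Then $\|g\|_1\le C$. After a dilation, \eqref{davies} gives
$\|u\|\le C\ep^{-2/3}(|\zeta|+\ep)^{-1/3}$, and so
\[
\|yu\|^2+\|pu\|^2\le C|\langle Qu,u\rangle|\le C(\|u\|+|\zeta|\|u\|^2)
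\le C\ep^{-4/3}.
\]
Since $\psi_m\in\mathcal S^\#$, \eqref{B} gives for every $v(y)$
\[
\|B(\psi_m\otimes v)\|_{-1}\le C\ep Y^2\|\min(|y|,Y)v\|+C\ep^2\|v\|_1 .
\]
By \eqref{R0}, $\|(P^0-z)^{-1}\|_*\le C/\ep$, and the norm of $B(P^0-z)^{-1}$ on
$H^{-1}$ is $\OO(\ep^{1/5}+\ep Y^3+\ep^{1/3}Y^2)=o(1)$. A Neumann series gives
\eqref{modelbound}.

\subsection{The weight}

We turn to the case $G^{(2)}$. Let $R'=2(R+1+\max_{m\le m_0}|\mu_m|)$ and
$K=2\sqrt{R'}$. Using the self-adjoint operator $\Xi=p+\gamma y$, we define
\[
S=\exp\frac{\phi(\Xi)}{\gamma\ep},\qquad
\phi(\xi)=\frac12\int_0^\xi r\chi(r/K)\,dr .
\]
The function $\phi$ is bounded and Lipschitz, and $0\le\phi(\xi)\le\xi^2/4$. We
write $\widetilde M=SMS^{-1}$ and $\phi'=\phi'(\Xi)$. From $[y,\Xi]=i\ep$ we get
\[
\widetilde y=y-i\phi'/\gamma,\qquad \widetilde p=p+i\phi' .
\]
In particular $S$ is an isomorphism of $H^{\pm1}$. Expanding the squares,
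\begin{equation}\label{Qtilde}
\widetilde Q=(p-\phi')^2+i(\gamma y-\phi')^2+2(1+i)\phi'(\Xi-\phi').
\end{equation}
Where $|\Xi|\le K$ we have $\phi'=\Xi/2$. With this value of $\phi'$,
$\widetilde y$ becomes $\hat y=y-i\Xi/(2\gamma)$, and $\widetilde Q$ becomes the
\emph{normal} operator $e^{i\pi/4}H$, where
\[
H=\sqrt2\,\bigl(\tfrac14(p-\gamma y)^2+\tfrac12\Xi^2\bigr).
\]
This harmonic oscillator has eigenvalues $\gamma\ep(2k-1)$ and orthonormal
eigenfunctions $\varphi_k$. Since $\phi'(\Xi-\phi')\ge0$, \eqref{Qtilde} gives
\begin{equation}\label{coercive}
\Re\widetilde Q\ge(p-\phi')^2,\qquad
\Re\bigl(e^{-i\pi/4}\widetilde Q\bigr)\ge\frac{p^2+\gamma^2y^2}{\sqrt2}\ge\frac H2 .
\end{equation}

The regularity of the data is used only in the next lemma.

\begin{lemma}\label{l:mult}
Let $b(y)=\chi_1(y/Y)c(\ep y,\rho)$, where $c\in G^{(2)}$ near $0$ and
$\chi_1\in G^{41/40}$ has compact support. Let $b_N$ be its Taylor polynomial of
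degree less than $N$ at $y=0$, with $b_0=0$. Uniformly for small $\rho$,
\[
\|S(b-b_N)S^{-1}u\|\le C_NY^{-N}\|\widetilde y^Nu\|,\qquad N\ge0 .
\]
\end{lemma}

\begin{proof}
Since $e^{-i\xi y}\,\Xi\, e^{i\xi y}=\Xi+\ep\xi$, we have
$\|Se^{i\xi y}S^{-1}\|\le e^{w(\xi)}$ with $w(\xi)=C\min(|\xi|,1/\ep)$. The
function $w$ is subadditive, and
\[
w(\xi/Y)\le C|\xi|^{20/21},\qquad w(\ep\xi)\le C|\xi|^{1/2}.
\]
We may assume that $c$ has compact support. The Fourier transforms satisfy
$|\widehat\chi_1(\xi)|\le Ce^{-|\xi|^{40/41}/C}$, and
$|\widehat c(\xi,\rho)|\le C_Ae^{-A|\xi|^{1/2}}$ for \emph{every} $A$. Writing $b$
as a superposition of the $e^{i(\xi_1/Y+\ep\xi_2)y}$, we obtain
$\int|\widehat b(\xi)||\xi|^Ne^{w(\xi)}d\xi\le C_NY^{-N}$. It remains to apply
Taylor's formula with integral remainder to $e^{i\xi y}$.
\end{proof}

With $N=0$ and $\chi_1(r)=r^l\chi(r)$, the lemma shows that
$\widetilde B:H^1\to H^{-1}$ still has norm $\OO(\ep^{1/5})$.

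\subsection{Reduction to a matrix}

Let $\mathsf E$ be the spectral projector of $H$ on $[0,R']$, and
$\mathsf P=\Pi\otimes\mathsf E$. In the representation where $\Xi$ is the
variable, the $\OO(1/\ep)$ Hermite functions in the range of $\mathsf E$ are
exponentially small on $|\Xi|\ge K$, with all their derivatives and moments. Hence,
next to $\mathsf E$, we may replace $\widetilde Q$ by $e^{i\pi/4}H$ and
$\widetilde y^N$ by $\hat y^N$, with an error $\OO(\ep^\infty)$. In particular
$\widetilde y^N\mathsf E$ and $\mathsf E\widetilde y^N$ are uniformly bounded, and
$[\widetilde P^0,\mathsf P]=\OO(\ep^\infty)$. By \eqref{B} and
Lemma~\ref{l:mult} with $N=0,1$, we have, from $H^1$ to $H^{-1}$,
\begin{equation}\label{PBP}
\widetilde B\mathsf P=\OO(\ep),\quad \mathsf P\widetilde B=\OO(\ep),\quad
\mathsf P\widetilde B\mathsf P
=i\ep\,\mathsf P(v_{30}\hat y^3+v_{11}\tau\hat y)\mathsf P+o(\ep).
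\end{equation}

On the range of $1-\mathsf P$ we have $\|u\|_1\le C\|(\widetilde P^0-z)u\|_{-1}$.
For $(1-\Pi)u$ this follows from \eqref{R0} and \eqref{upgrade}, applied with
$\widetilde Q$ thanks to the first inequality in \eqref{coercive}. For the
components along $\psi_m$, $m\le m_0$, it follows from the second inequality and
the choice of $R'$.

Now let $(\widetilde P^0+t\widetilde B-z)u=f$. Applying $1-\mathsf P$, then
$\mathsf P$, we find
\begin{align*}
\|(1-\mathsf P)u\|_1&\le C\|f\|_{-1}+C\ep\|\mathsf Pu\|,\\
\|(\mathcal M-z)\mathsf Pu\|&\le C\|f\|_{-1}+o(\ep)\|\mathsf Pu\|,
\end{align*}
where, in the basis $\psi_m\otimes\varphi_k$ of the range of $\mathsf P$,
\[
\mathcal M=\operatorname{diag}(z_{m,k})
+it\ep\,\mathsf P(v_{30}\hat y^3+v_{11}\tau\hat y)\mathsf P .
\]
Since the index is $0$, \eqref{modelbound} will follow from
\begin{equation}\label{matrix}
\|(\mathcal M-z)a\|_{\ell^2}\ge c\,\ep\|a\|_{\ell^2}.
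\end{equation}

\subsection{The matrix estimate}

For $k$ of order $1/\ep$, the perturbation in $\mathcal M$ is as large as the
spacing of the $z_{m,k}$. We use the fact that it is odd in $\hat y$. With
constants $\alpha_\pm$ independent of $\ep$,
\begin{equation}\label{ladder}
\hat y\varphi_k=\alpha_+\sqrt{\ep k}\,\varphi_{k+1}
+\alpha_-\sqrt{\ep(k-1)}\,\varphi_{k-1}.
\end{equation}

Suppose that \eqref{matrix} fails along a sequence $\ep\to0$, with $\|a\|=1$ and
$(\mathcal M-z)a=o(\ep)$. With $w_m=(z-\mu_m)/(\ep\omega)$, we then have
\begin{equation}\label{tight}
\sum_{m,k}|2k-1-w_m|^2|a_{m,k}|^2\le C .
\end{equation}
So, along a subsequence, there are $m$ and integers $k_0\ge1$ such that
$w_m-2k_0+1\to w$, the numbers $t$ and $\ep k_0$ converge, and $(a_{m,k_0+l})_l$
converges in $\ell^2$ to a nonzero sequence $(A_l)$. For $m'\ne m$ we have
$|w_{m'}-w_m|\ge c/\ep$, so $a_{m',k_0+l}\to0$ by \eqref{tight}. We pass to the
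limit in the rows $(m,k_0+l)$.

If $k_0$ is constant, \eqref{ladder} gives $(2l-w)A_l=0$. Then $w=2l$ for some
$l\ge1-k_0$, contrary to $|z-z_{m,k_0+l}|\ge\eta\ep$.

If $k_0\to\infty$, the same hypothesis gives $w\notin2\mathbb Z$. By the choice of
$R'$, all rows $l\in\mathbb Z$ occur. The function
$F(\vartheta)=\sum A_le^{il\vartheta}$ then solves
\[
-2iF'+(b-w)F=0,
\]
where $b$ is a linear combination of the first and third powers of
$\alpha_+e^{i\vartheta}+\alpha_-e^{-i\vartheta}$. As $b$ has mean zero, a nonzero
periodic solution exists only if $w\in2\mathbb Z$. This contradiction proves
\eqref{matrix}, and Proposition~\ref{p:model}. \qed

\subsection{End of the proof of Theorems \ref{th:main} and \ref{th:smooth}}

{\bf Counting.} By \eqref{modelbound}, the Riesz projector of $P^0+tB$ for a
rescaled component of $\mathcal D_h$ in the window is continuous in $t$. Its rank
is therefore given by \eqref{R0}. Outside the open disks,
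$\|(P_j-z)^{-1}\|\le e^{C/\ep}$. Proposition~\ref{p:comp} now gives (iii).

\medskip\noindent
{\bf The quasimodes in the weighted norm.} Fix $(j,n,k)$, and put
$z^{app}=\ep^{-2}(\lambda^{app}_{j,n,k}-iE)$ and $\sigma=y/\sqrt\ep$. In
\cite[Sec.~5]{GH}, the quasimode is a formal solution
$\sum_l\ep^{l/2}u_l(\sigma,\tau)$ with $u_0\neq0$. Each $u_l$ satisfies the
boundary condition and lies in $\mathcal F\otimes\mathcal S^\#$, where
$\mathcal F$ is the space of polynomials times $e^{-\omega\sigma^2/2}$. Indeed,
$\mathcal F$ is preserved by $\sigma$, $\partial_\sigma$ and the regularized
resolvent of $-\partial_\sigma^2+iv_{20}\sigma^2$.

In the spectral representation of $\Xi/\sqrt{\gamma\ep}$, an element of
$\mathcal F$ is a polynomial times $\exp(-\xi^2/(2(e^{i\pi/4}-i)))$. Since
$\Re(e^{i\pi/4}-i)^{-1}>1$ and $S\le e^{\xi^2/4}$, its image by $S$ is bounded in
$L^2(d\sigma)$, uniformly in $\ep$.

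Let $u^N=\sum_{l\le N}\ep^{l/2}u_l$, normalized. In $(P_j-z^{app})u^N$, we replace
the $\chi_0c_l$ by their Taylor polynomials, first in $\rho$ and then in $y$. The
rapid decay in $\tau$ and Lemma~\ref{l:mult}, which is trivial for smooth $c$ when
$S=1$, control the errors. The formal equations then give
\begin{equation}\label{quasi}
\|S(P_j-z^{app})u^N\|_{-1}=\OO(\ep^{N/20}),\qquad \|Su^N\|\ge1 .
\end{equation}

\medskip\noindent
{\bf Proof of (i).} Only finitely many pairs $(j',n')$ contribute disks near
$\Lambda_{j,n,k}$. For small $\eta$, the component of $\mathcal D_h$ containing
$\Lambda_{j,n,k}$ has at most one disk for each of them. It lies in the window for
large $R$; in the smooth case this is where we use that $\mu_{j,n}$ is exposed.
Let $z_1,\dots,z_r$ be the eigenvalues of $P'$ in the rescaled component, with
multiplicities; $r$ is bounded. By \eqref{modelbound} and the maximum principle,
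for each $j'$ and the corresponding $S$,
\[
\|S(P_{j'}-z)^{-1}S^{-1}\|_*\le C\ep^{r-1}\prod_{i}|z-z_i|^{-1}
\]
in this component. With \eqref{quasi}, this gives
$\min_i|z^{app}-z_i|=\OO(\ep^\infty)$. For any $N$, there is a circle centered at
$z^{app}$, of radius between $\ep^N$ and $C\ep^N$, at distance at least $\ep^N$
from all the $z_i$. By Proposition~\ref{p:comp}, it encloses an eigenvalue of $P$.

\medskip\noindent
{\bf Proof of (ii).} For small $\eta$ the component is one disk, so the eigenvalue
is simple by (iii). Apply the Riesz projector of $P_j$ for this disk to $u^N$. By
\eqref{modelbound}, \eqref{quasi} and $\|S^{-1}\|\le1$, we get an eigenfunction
$u'=u^N+\OO(\ep^{N/20-1})$ in $L^2$, with eigenvalue $z_1$. We have
$u'=\mathcal R'(z_1)\theta^2u'$. Put $v=\mathcal R(z_1)\theta^2u'$. By
\eqref{glue}, $\chi_Uv-u'$ and $(1-\chi_U)v$ are negligible, and so is
$(P-z_1)v=\theta^2(u'-v)$. The resolvent of $P$ is $\OO(e^{C/\ep})$ on the circle,
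so $v$ is at negligible distance from the eigenspace of $P$. Since $N$ is
arbitrary, (ii) follows. \qed

\section{A counterexample in the Gevrey class of order two}\label{s:counter}

In this section $v_{01}=v_{20}=1$, and $\mu_m=|a_m|e^{i\pi/3}$, where the $a_m$
are the zeros of $\mathrm{Ai}$ or of $\mathrm{Ai}'$. We first perturb the model.

\begin{proposition}\label{p:gap}
There are $b_1,c,C>0$ and a compact interval $I\subset(0,\infty)$ such that, for
all small $\ep$, some real $W(y,\tau)$ supported in $\{y\in I\}$ has the
following properties.
\begin{enumerate}
\item[(a)] $P^0+iW$ has no eigenvalue in $|z-\mu_2|\le b_1$. Its resolvent is at
most $e^{C/\ep}$ on a circle $|z-\mu_2|=b'$ with $b_1/2\le b'\le b_1$.
\item[(b)] $|\partial_x^\alpha[W(x_1/\ep,x_2/\ep^2)]|\le
e^{-c/\ep}C^{|\alpha|+1}\alpha!^2$ for all $\alpha$.
\end{enumerate}
\end{proposition}

We shall reduce (a) to a $2\times2$ determinant which couples the first two Airy
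levels, and choose $W$ so that one entry vanishes to an order comparable to
$1/\ep$. Put
\[
\zeta=z-\mu_2,\qquad y_0=\sqrt{\Im(\mu_2-\mu_1)},\qquad
[f,g]=\ep^2(f'g-fg').
\]
The following lemma is proved in the Appendix.

\begin{lemma}\label{l:ode}
There are $b_0,c_0,C_0>0$ such that, for $|\zeta|\le b_0$ and $m=1,2$, there exist
solutions $e_m,g_m$ of $(Q+\mu_m-z)f=0$ and numbers $r_m$, all holomorphic in
$\zeta$, with these properties: $e_m$ decays at $+\infty$, $e_m+r_mg_m$ decays at
$-\infty$, $e_m(y_0)=1$, $[g_m,e_m]=1$, and
\begin{gather}
|e_m(y)|+\ep|g_m(y)|\le C_0e^{C_0|y-y_0|/\ep}\quad(y\in\mathbb C,\ |y-y_0|\le1),
\label{growth}\\
|r_1|\le e^{-2c_0/\ep},\qquad |r_2|\le e^{C_0/\ep}.\label{rm}
\end{gather}
For each $\delta>0$ there are $c_1>0$ and $0<b<\min(b_0,1)$ such that
$|e_1(y_0+\delta)|^2\le e^{-c_1/\ep}$ for $|\zeta|\le b$.
\end{lemma}

We take $I=[y_0-\delta,y_0+\delta]$. The small number $\delta$ is fixed in
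Sec.~\ref{ss:choice}, and the constants $C_1,C_2,C_3$ do not depend on it.

\subsection{Reduction to a determinant}

If $F(y)$ is supported in $I$, the $L^2$ solutions of $(Q+\mu_m-z)u=F$ are
\[
u(y)=\int g_m(\min(y,y'))\,e_m(\max(y,y'))F(y')\,dy'+\xi_me_m(y),\qquad
r_m\xi_m=\int e_mF .
\]
On the range of $1-\Pi_1-\Pi_2$, the resolvent of $P^0$ is bounded by
\eqref{semigroup}, if $b_0$ is small. Let $v_m=1_Ie_m\psi_m$. If $(P^0-z)u=F$ is
supported in $I\times\R_+$, we therefore have on this strip
\[
u=\mathcal KF+\xi_1v_1+\xi_2v_2,\qquad r_m\xi_m=\iint v_mF,
\]
where $\mathcal K$ is holomorphic in $\zeta$ and
$\|\mathcal K\|\le e^{3C_0\delta/\ep}$.

Let $W$ and $f$ be supported in the strip, with
$\|W\|_\infty\|\mathcal K\|\le\frac12$, and let $(P^0+iW-z)u=f$. Then $F=f-iWu$
satisfies $F=(1+iW\mathcal K)^{-1}(f-iW\sum\xi_lv_l)$, so that
\begin{equation}\label{system}
r_m\xi_m+\sum_l\mathcal N_{ml}\xi_l=\iint v_m(1+iW\mathcal K)^{-1}f,\qquad
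\mathcal N_{ml}=\iint v_m(1+iW\mathcal K)^{-1}iWv_l .
\end{equation}
The determinant of this system is
\[
D(\zeta)=(r_1+\mathcal N_{11})(r_2+\mathcal N_{22})-\mathcal N_{12}\mathcal N_{21}.
\]
If $D(\zeta)\neq0$ and $f=0$, then $\xi=0$, $F=0$ and $u=0$. So $z$ is not an
eigenvalue of $P^0+iW$.

\subsection{Profiles in the tangential variable}

Let $\varkappa(s)=e^{-\delta^2/s}$ for $s>0$ and $\varkappa(s)=0$ otherwise. This
function is in $G^2$. The cutoff
\begin{equation}\label{cutoff}
\chi_I(y)=\varkappa(\ep(y-y_0+\delta))\,\varkappa(\ep(y_0+\delta-y))
\end{equation}
is supported in $I$, and $\chi_I\ge e^{-3\delta/\ep}$ for $|y-y_0|\le\delta/2$. We
write $|F|_\delta$ for the supremum of $|F|$ on the complex disk
$|y-y_0|\le3\delta$.

\begin{lemma}\label{l:test}
Let $1\le M\le\delta/\ep$ be an integer. There are $w_l=\chi_I\mathsf q_l$,
$0\le l<M$, where $\mathsf q_l$ is a polynomial with
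$|\mathsf q_l|_\delta\le e^{C_1\delta/\ep}$, such that for $|\zeta|\le b$
\[
\Bigl|\int w_le_1^2-\zeta^l\Bigr|\le e^{-\delta/\ep}+MC_2^Me^{-c_1/\ep},\qquad
\Bigl|\int w_0e_1e_2-1\Bigr|\le e^{-\delta/\ep}.
\]
\end{lemma}

\begin{proof}
The square $F=e_1^2$ solves the third order equation
\[
\zeta F'=-\tfrac14\ep^2F'''+(iy^2+\mu_1-\mu_2)F'+iyF .
\]
For any entire $F$, let $\Theta F$ be the primitive of the right-hand side which
vanishes at $y_0+\delta$. Then $\Theta e_1^2=\zeta e_1^2-\zeta e_1^2(y_0+\delta)$,
and by induction
\begin{equation}\label{recursion}
\Theta^le_1^2=\zeta^le_1^2-e_1^2(y_0+\delta)\sum_{i<l}\zeta^{l-i}\Theta^i1 .
\end{equation}
After an integration by parts, $\Theta F$ involves only $\ep^2F''$, $F$ and a
primitive of $yF$. We use Cauchy's estimates on disks whose radii decrease from
$3\delta$ by steps $\delta/M\ge\ep$. They show that $\ell_l(F)=(\Theta^lF)(y_0)$
satisfies $|\ell_l(F)|\le C_2^M|F|_\delta$, for some $C_2\geq1$. By
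\eqref{recursion},
\[
|\ell_l(e_1^2)-\zeta^l|\le MC_2^Me^{-c_1/\ep},\qquad\text{and}\quad
\ell_0(e_1e_2)=1 .
\]

It remains to represent $\ell_l$ by an integral. Let $d=\lceil A\delta/\ep\rceil$
with $A\ge6$; the constants $C$ below are independent of $A$ and $\delta$. For
polynomials of degree less than $d$, expansion in the Legendre polynomials of
$[y_0-\delta/2,y_0+\delta/2]$ gives
$|\mathsf q|_\delta\le C^d\|\mathsf q\|_{L^2(\chi_Idy)}$. On this space we thus
have $\ell_l(F)=\int\chi_I\mathsf q_lF$, with $|\mathsf q_l|_\delta\le C^d$.

Let $F$ be $e_1^2$ or $e_1e_2$, and $F_d$ its Taylor polynomial of degree less than
$d$ at $y_0$. By \eqref{growth} on the circle of radius $A\delta\le1$, we have
$|F-F_d|_\delta\le(C/A)^d$. Therefore
$|\int\chi_I\mathsf q_lF-\ell_l(F)|\le(C/A)^d$, with a larger $C$. We fix
$A\ge eC$, and require $\delta\le1/A$.
\end{proof}

\subsection{Profiles in the normal variable}

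The function $\psi_m$ is a multiple of $\mathrm{Ai}(a_m+e^{i\pi/6}\tau)$. As
$\tau\to+\infty$,
\[
\psi_m\sim\mathrm{const}\cdot\tau^{-1/4}
\exp\bigl(-\tfrac23e^{i\pi/4}\tau^{3/2}+|a_m|e^{i\pi/12}\tau^{1/2}\bigr).
\]
Thus $|\psi_2/\psi_1|\to\infty$, and the arguments of $\psi_1^2$ and
$\psi_1\psi_2$ are unbounded. It follows that these two functions and their
conjugates are linearly independent, and so are their Fourier transforms. Hence
there are finite sums $\beta_1,\beta_2$ of exponentials $ce^{i\xi\tau}$,
$\xi\in\R$, with
\begin{equation}\label{dual}
\int_0^\infty\beta_m\psi_1\psi_l=\delta_{ml},\qquad
\int_0^\infty\overline{\beta_m}\,\psi_1\psi_l=0\qquad(m,l=1,2).
\end{equation}

\subsection{Choice of the perturbation}\label{ss:choice}

Let $t=e^{-c_0/\ep}$. Let $M=\lfloor c_2/\ep\rfloor$, where $0<c_2\le\delta$ is so
small that
\begin{equation}\label{Mchoice}
M^2(C_2/b)^M\bigl(e^{-\delta/\ep}+e^{-c_1/\ep}\bigr)\longrightarrow0 .
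\end{equation}
For $A$ in the polydisk $\{A\in\mathbb C^M:\max|A_l|\le t\}$, we set
\[
W_A=2\Re\Bigl(t\,w_0(y)\beta_2(\tau)+\sum_{l<M}A_lb^{-l}w_l(y)\beta_1(\tau)\Bigr).
\]
For a suitable $C_3$, the number $N=e^{C_3\delta/\ep}$ bounds $\|\mathcal K\|$,
$\|v_m\|$, $Mb^{-M}|\mathsf q_l|_\delta$ and $\|W_A\|_\infty/t$. We now fix
$\delta$ with $6C_3\delta<c_0$. Then
$\mathcal N_{ml}=i\iint W_Av_mv_l+\OO(N^5t^2)$, and $N^5t=o(1)$. By
Lemma~\ref{l:test}, \eqref{rm}, \eqref{dual} and \eqref{Mchoice}, uniformly in $A$
and $|\zeta|\le b$,
\begin{gather*}
r_1+\mathcal N_{11}=i\sum_{l<M}A_l(\zeta/b)^l+\mathcal E_A(\zeta),\qquad
\mathcal E_A=o(t),\\
\mathcal N_{12}=it+o(t),\qquad\mathcal N_{21}=it+o(t),\qquad\mathcal N_{22}=o(1).
\end{gather*}

Write $\mathcal E_A=\sum_l\mathcal E_{A,l}(\zeta/b)^l$. By Cauchy's estimates, the
continuous map $A\mapsto(i\mathcal E_{A,l})_{l<M}$ sends the polydisk into itself.
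Brouwer's theorem gives a fixed point, and we take $W=W_A$ for it. Then
$r_1+\mathcal N_{11}$ vanishes to order $M$ at $\zeta=0$, and the Schwarz lemma
gives $|r_1+\mathcal N_{11}|\le(|\zeta|/b)^M$. We choose $b_1$, independent of
$\ep$, such that $c_2\log(b/b_1)>C_0+2c_0$. By \eqref{rm},
\[
D(\zeta)=t^2(1+o(1))\qquad\text{for }|\zeta|\le b_1 ,
\]
so there is no eigenvalue in this disk.

Choose $b'\in[b_1/2,b_1]$ such that the circle $|\zeta|=b'$ is at distance at least
$c\ep$ from the $z_{m,k}$. There $\|(P^0-z)^{-1}\|\le e^{C/\ep}$, by
Proposition~\ref{p:model}. To estimate the solution of $(P^0+iW-z)u=f_0$, we
subtract $(P^0-z)^{-1}f_0$, which leaves a right-hand side supported in the strip.
Then \eqref{system} bounds $\xi$, hence $F$, hence $u$, by $e^{C/\ep}\|f_0\|$. This
proves (a).

For (b), the cutoff \eqref{cutoff} is a product of two fixed $G^2$ functions of
$x_1=\ep y$, up to translations. The other factor of $W$ is a sum of four products
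of a polynomial with $|\cdot|_\delta\le Nt\le e^{-c_0/(2\ep)}$ and of some
$\beta_m$ or $\overline{\beta_m}$. For $y\in I$, its derivative
$\partial_{x_1}^k\partial_{x_2}^l$ is at most
$C^{k+l+1}e^{-c_0/(2\ep)}k!\,\ep^{-k-2l}$. With $c=c_0/6$, we have
\[
\ep^{-k}e^{-c/\ep}\le c^{-k}k!,\qquad \ep^{-2l}e^{-c/\ep}\le(2/c)^{2l}\,l!^2 .
\]
This proves (b), and Proposition~\ref{p:gap}. \qed

\subsection{Proof of Theorem \ref{th:counter}}

Let $W^h(x)=\ep^2W(x_1/\ep,x_2/\ep^2)$, $V_0=x_2+x_1^2$, and
$V_l=V_{l-1}+W^{h_l}$. If $h_l$ decreases fast enough, (b) shows that $V_l$
converges to some $V\in G^2$, and that $\sum_l\|\partial_{x_1}^2W^{h_l}\|_\infty\le1$.
Each $W^h$ vanishes near $\{x_1=0\}$. So $V-V_0$ is flat at $0$, and $V$ and all the
$V_l$ are at least $x_2+x_1^2/2$. They all satisfy Assumption~\ref{ass}, with level
set $\{0\}$.

We choose $h_l$ inductively. As $V_{l-1}=V_0$ near $0$, its local model is $P^0$
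for small $h$. By Propositions~\ref{p:comp} and~\ref{p:gap}, if $h_l$ is small,
$-h_l^2\Delta+iV_l$ has no spectrum in the closed disk of center $h_l^{2/3}\mu_2$
and radius $b_1h_l^{2/3}/2$. This property is stable under perturbations which
are small enough in $L^\infty$. Taking all the later terms small enough, we keep it
for $V$. \qed

\section{Examples}\label{s:ex}

We take $V(x)=x_1$.

\subsection{Disk and analytic domains}

Theorem~\ref{th:main} applies, with any of the four conditions, when $\Gamma$ is
analytic and has nonzero curvature where its tangent is vertical. For the Dirichlet
and Neumann problems with $J=1$, the hypothesis of (ii) always holds, because the
$\mu_n$ lie on a line which is not parallel to $\omega$. For instance, in the disk
of radius $R_0$ with the Neumann condition, the expansion computed in
\cite[Sec.~8.1]{GH},
\[
iR_0-h^{\frac23}a_n'e^{-i\pi/3}+h(2k-1)\frac{e^{-i\pi/4}}{\sqrt{2R_0}}
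+h^{\frac43}\frac{e^{-i\pi/6}}{2R_0a_n'}+\OO(h^{\frac53}),
\]
where $a'_n$ is the $n$-th zero of $\mathrm{Ai}'$, is that of a simple eigenvalue
for all $n,k\ge1$.

\subsection{Exterior of a convex obstacle}

Let $\Omega$ be the exterior of a smooth convex obstacle of positive curvature,
with the Dirichlet or the Neumann condition. At the two extrema of $x_1$ on the
obstacle, $v_{01}v_{20}<0$, so all levels are exposed. By
Theorem~\ref{th:smooth}, every approximate pair of \cite{GH} is within
$\OO(h^\infty)$ of a simple eigenvalue and its eigenfunction, with no assumption
beyond smoothness.

\appendix
\section{Proof of Lemma \ref{l:ode}}

We use the Liouville-Green theorem \cite[Ch.~6, Thm.~11.1]{Olv} for
$\ep^2f''=\Phi'^2f$, where $\Phi'^2=iy^2-\zeta_m$ and $\zeta_m=z-\mu_m$. Consider a
path which stays away from the zeros of $\Phi'$, and along which $\Re\Phi$
increases. Suppose that $f\not\equiv0$ is recessive at the initial point if this is
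at infinity, and satisfies $\ep f'/f=\Phi'+\OO(\ep)$ there otherwise. Then, along
the path,
\begin{equation}\label{LG}
f=\mathrm{const}\cdot\Phi'^{-1/2}e^{\Phi/\ep}(1+\OO(\ep)),\qquad
\ep f'/f=\Phi'(1+\OO(\ep)).
\end{equation}
Also, by Gronwall's lemma, $|f|+\ep|f'|$ changes by a factor at most
$Ce^{C|y-y'|/\ep}$ between two points of a bounded set.

Let $w=\sqrt{2/\ep}\,e^{i\pi/8}y$ and
$\nu=\zeta_me^{-i\pi/4}/(2\ep)-\frac12$. The parabolic cylinder functions
\[
f_+=D_\nu(w),\qquad f_0=D_{-\nu-1}(-iw),\qquad f_-=D_\nu(-w)
\]
are solutions, entire in $\nu$. They are recessive in the sectors of opening
$\pi/2$ around $\arg y=-\pi/8$, $3\pi/8$ and $7\pi/8$ respectively. In particular
$f_\pm$ decays at $\pm\infty$. We take $e_m=f_+/f_+(y_0)$.

\subsection*{The case $m=1$}

Here $\arg\zeta_1$ is close to $\pi/3$, so $\arg\nu$ is close to $\pi/12$. Take
$\Phi'=-i\sqrt{\zeta_1-iy^2}$, with the principal root. The values of $D_\nu$ and
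$D_\nu'$ at $0$ and Stirling's formula give
\[
\frac{\ep f_-'(0)}{f_-(0)}
=2\sqrt\ep\,e^{i\pi/8}\frac{\Gamma(\frac{1-\nu}2)}{\Gamma(-\frac\nu2)}
=-i\sqrt{\zeta_1}+\OO(\ep)=\Phi'(0)+\OO(\ep).
\]

For $\zeta=0$, the derivative of $\Re\Phi$ along $\R_+$ has the sign of
$y_0^2-y^2$, with a simple zero at $y_0$. Its derivative in the upward direction is
positive. We push $\R_+$ slightly into the lower half-plane near $y_0$. On the new
curve, $\Re\Phi$ still has a single critical point $y_*$, a non-degenerate
maximum, and it increases strictly along the segment from $y_*$ to $y_0$. These
properties persist for small $|\zeta|$, with $\Re(\Phi(y_0)-\Phi(y_*))\ge2c_0$ for
some $c_0>0$.

Hence \eqref{LG} holds for $f_-$ along $0\to y_*\to y_0$, and for $f_+$ along
$+\infty\to y_*\to y_0$. We define $g_1$ by $g_1(y_0)=0$, $g_1'(y_0)=\ep^{-2}$.
Then \eqref{growth} follows from Gronwall's lemma. Computing the Wronskian at
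$y_*$, we get
\[
r_1=\frac{[f_-,f_+]}{f_-(y_0)f_+(y_0)}=\OO(e^{-4c_0/\ep}).
\]
Finally, if $|\zeta|$ is small depending on $\delta$, \eqref{LG} holds for $f_+$
on $[y_0+\delta,\infty)$, and $\Re\Phi(y_0+\delta)<\Re\Phi(y_0)$. This gives the
last assertion of the lemma.

\subsection*{The case $m=2$}

Here $\zeta_2=\zeta$ is small. Consider the branch through $y_0$ of the hyperbola
$\Im(e^{i\pi/4}y^2)=y_0^2/\sqrt2$. Its asymptotic directions are $-\pi/8$ and
$3\pi/8$. On it $d\Phi=\pm\frac12(1+\OO(\zeta))\,d(e^{i\pi/4}y^2)$, so $\Re\Phi$ is
strictly monotone. Thus \eqref{LG} holds at $y_0$ for $f_+$ and $f_0$, with
opposite signs of $\Phi'$. We take $g_2=f_0/[f_0,e_2]$. Then
$|g_2|+\ep|g_2'|$ is of order $1/\ep$ at $y_0$, and \eqref{growth} follows.

On the same hyperbola rotated by $\pi/2$, \eqref{LG} holds at $iy_0$ for $g_2$ and
$f_-$, again with opposite signs. We evaluate both Wronskians in
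$r_2=[f_-,e_2]/[g_2,f_-]$ at that point. The denominator does not vanish, and
\[
|r_2|\le C\,\frac{(|e_2|+\ep|e_2'|)(iy_0)}{(|g_2|+\ep|g_2'|)(iy_0)}\le e^{C_0/\ep}
\]
by Gronwall's lemma. \qed

\end{document}
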